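# A short proof of the Jiang–Polyanskii theorem on graphs of bounded spectral radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Polyanskii determined the numbers $\lambda$ for which the connected graphs of spectral radius at most $\lambda$ are defined by finitely many forbidden subgraphs. We give a short proof that uses only the Perron–Frobenius theorem and the Rayleigh principle. It does not assume the results of Hoffman or Shearer, or any classification of graphs, and it computes no characteristic polynomial. We also give a short proof of their application to equiangular lines.

## 1. Introduction

Graphs are finite and simple, and subgraphs need not be induced. Let $\rho(G)$ be the largest adjacency eigenvalue of $G$, and let $\mathcal F(\lambda)$ be the family of connected graphs with $\rho\le\lambda$.

A *forbidden list* for $\mathcal F(\lambda)$ is a set of graphs of spectral radius greater than $\lambda$ such that every connected graph outside $\mathcal F(\lambda)$ contains one of them. The requirement that forbidden graphs have $\rho>\lambda$ is automatic for connected ones, and it is implicit in [9]. The remark in Section 4 shows that it cannot be dropped.

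Let $\beta_m$ be the largest root of $z^{m+1}=1+z+\dots+z^{m-1}$, and put
$$\alpha_m=\beta_m^{1/2}+\beta_m^{-1/2},\qquad \lambda^*=\sqrt{2+\sqrt5}.$$

**Theorem 1** (Jiang and Polyanskii [9]). *The family $\mathcal F(\lambda)$ has a finite forbidden list if and only if $\lambda<\lambda^*$ and $\lambda\notin\{\alpha_2,\alpha_3,\dots\}$.*

Let $N_\alpha(n)$ be the maximum number of equiangular lines in $\mathbb R^n$ with angle $\arccos\alpha$. Let $k(\lambda)$ be the least order of a graph with spectral radius $\lambda$, or $\infty$ if there is none.

**Theorem 2** ([9]). *Let $0<\alpha<1$, suppose that $\lambda=\frac{1-\alpha}{2\alpha}\le\lambda^*$, and let $k=k(\lambda)$. Then $N_\alpha(n)=\frac{k}{k-1}\,n+O_\alpha(1)$, where the coefficient is $1$ if $k=\infty$.*

### Previous proofs

The only proof of Theorem 1 that we know is the original one. It rests on:

- three lemmas of Hoffman [7], on appending a long path, joining two graphs by a long path, and subdividing an edge;
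- the spectral radii, or their limits, of eight families of graphs;
- a case analysis of the graphs that avoid a chosen set of members of those families;
- Shearer's theorem [13] that spectral radii are dense in $[\lambda^*,\infty)$.

Shearer's proof itself treats two ranges separately, divided at $2.3247\ldots$; see the account in [12]. The graphs with $2<\rho\le\lambda^*$ were classified by Cvetković, Doob and Gutman [6] and by Brouwer and Neumaier [5].

The proof of Theorem 2 in [9] adds the Ramsey and projection argument of [3], and a number-theoretic proof that $\alpha_2,\alpha_3,\dots$ are not totally real. Jiang, Tidor, Yao, Zhang and Zhao [11] later determined $N_\alpha(n)$ for large $n$ whenever $k<\infty$, and Balla [2] removed Ramsey's theorem from their argument. For $k=\infty$ these results give $n+o(n)$, so they do not contain Theorem 2.

### What is new

The theorems are those of [9]. Our contribution is the proof, which for Theorem 1 has three steps.

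1. Deleting one edge shows that a finite list exists *exactly* when $\lambda$ is not a limit from above of spectral radii. Thus no list has to be designed. Only the forward implication is used in [9].
2. One identity for the Perron vector along a path gives both the shape of the graphs with $2<\rho<\lambda^*$ and the exceptional limits $\alpha_m$. It replaces Hoffman's three lemmas, the limit computations and the case analysis.
3. A monotone quadratic quantity shows that Shearer's caterpillars have the required limit. The same argument works for every $\lambda>\lambda^*$.

The second step also removes the number theory of the $\alpha_m$ from Theorem 2. Borrowed ideas are credited where they occur.

We use the following standard facts. The Rayleigh principle says that $\rho(G)=\max_{f\ne0}f^{\mathsf T}Af/f^{\mathsf T}f$, where $A$ is the adjacency matrix. If $G$ is connected, then $\rho(G)$ is a simple eigenvalue with a positive eigenvector, the *Perron vector*, and every proper subgraph has smaller spectral radius.

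## 2. Reduction to limits from above

Call $\lambda$ a *right limit* if there are graphs $G_n$ with $\rho(G_n)>\lambda$ and $\rho(G_n)\to\lambda$. Passing to components and to a subsequence, we may take the $G_n$ connected and $\rho(G_n)$ strictly decreasing.

**Lemma 3.** *The family $\mathcal F(\lambda)$ has a finite forbidden list if and only if $\lambda$ is not a right limit.*

*Proof.* If $\mathcal L$ is a finite forbidden list, then no spectral radius lies strictly between $\lambda$ and $\min_{H\in\mathcal L}\rho(H)$. So $\lambda$ is not a right limit.

Conversely, consider the graphs that are minimal, under taking subgraphs, subject to $\rho>\lambda$. They are connected and form a forbidden list. Let $G$ be one of them, with $e\ge2$ edges and unit Perron vector $h$. Then
$$\rho(G)=\sum_{uv\in E(G)}2h(u)h(v).$$
Delete the edge with the smallest term. By minimality and the Rayleigh principle,
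$$(1-1/e)\,\rho(G)\le\lambda<\rho(G).$$
If there are infinitely many minimal graphs, then $e$ is unbounded, so $\lambda$ is a right limit. ∎

It remains to show that the set of right limits is $\{\alpha_2,\alpha_3,\dots\}\cup[\lambda^*,\infty)$.

## 3. The constants

The number $\beta_m$ is the unique positive solution of $z^{-2}+\dots+z^{-(m+1)}=1$. Hence $\beta_1=1$, and $\beta_m$ increases strictly to the golden ratio $\varphi$, which solves $\sum_{j\ge2}z^{-j}=1$. Therefore
$$2=\alpha_1<\alpha_2<\cdots,\qquad \alpha_m\to\varphi^{1/2}+\varphi^{-1/2}=\lambda^*.$$

For $x\ge2$, write $x=t+1/t$ with $0<t\le1$. Then $t=t(x)$ is strictly decreasing, and $t>1/x$. Define
$$w_0=0,\qquad w_{j+1}=\frac1{x-w_j}.$$
In terms of $g_j=1/t-w_j$, the recursion reads $1/g_{j+1}=t+t^2/g_j$. Thus $1/g_j=t+t^3+\dots+t^{2j+1}$, and $1/x=w_1<w_2<\cdots$. Put
$$\Phi_m(x)=x-t-w_1-w_m=\frac1{t+t^3+\dots+t^{2m+1}}-\frac1x .$$
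This vanishes exactly when $t^4+t^6+\dots+t^{2m+2}=1$, that is, when $t^{-2}=\beta_m$. So
$$\Phi_m\text{ is strictly increasing in }x,\qquad \Phi_m(\alpha_m)=0. \tag{1}$$

Finally, put
$$\sigma=x-2t-1/x.$$
Since $x\sigma=t^{-2}-t^2-1$, the sign of $\sigma$ is that of $t^{-2}-\varphi$, and hence that of $x-\lambda^*$. For $2<x<\lambda^*$ we obtain
$$2t+w_1>x,\qquad t+3w_1>x,\qquad t+2w_2>x. \tag{2}$$
The first inequality says that $\sigma<0$. The second follows from it because $2w_1=2t/(1+t^2)>t$. The third follows from it because $w_2=1/(x-w_1)>1/(2t)$.

## 4. Right limits below $\lambda^*$

Let $G$ be connected, with $x=\rho(G)>2$ and Perron vector $h$. A *branch vertex* is a vertex of degree at least $3$. There is one, since $x>2$.

Leave a branch vertex $v_0$ along an edge $v_0v_1$, and continue through vertices of degree $2$ until you reach a vertex $v_\ell$ of another degree, possibly $v_0$ itself. Call this walk a *leg* at $v_0$ if $v_\ell$ is a leaf, and a *link* at $v_0$ otherwise. Its *length* is $\ell$, and its *weight* is $h(v_1)/h(v_0)$.

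There is one such walk for each edge at $v_0$. By the eigenvalue equation, **the weights at $v_0$ sum to $x$**.

**Lemma 4.** *A leg of length $\ell$ has weight $w_\ell$. A link of length $\ell$ has weight greater than $t$ and at most $t+t^{\ell-1}h(v_\ell)/h(v_0)$.*

*Proof.* Write $h_i=h(v_i)$ for $0\le i\le\ell$. Let $h_{\ell+1}$ be the sum of $h$ over the neighbours of $v_\ell$ other than $v_{\ell-1}$. Then
$$xh_i=h_{i-1}+h_{i+1}\qquad(1\le i\le\ell).$$
For a leg, $h_{\ell+1}=0$. The familiar recursion $h_i/h_{i-1}=1/(x-h_{i+1}/h_i)$ then gives $h_1/h_0=w_\ell$.

For a link, rewrite the equations as $h_i-th_{i-1}=t(h_{i+1}-th_i)$. This gives
$$h_1-th_0=t^\ell\,(h_{\ell+1}-th_\ell). \tag{3}$$
Every neighbour $u$ of $v_\ell$ satisfies $xh(u)\ge h_\ell$, and at least two neighbours contribute to $h_{\ell+1}$. Hence
$$th_\ell<2h_\ell/x\le h_{\ell+1}\le xh_\ell.$$
So the bracket in (3) lies in $(0,h_\ell/t]$, as required. ∎

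A *spider* is a tree with exactly one branch vertex. For $a,\ell,b\ge1$, let $B(a,\ell,b)$ be a path of length $\ell$ with legs of lengths $1$ and $a$ attached at one end, and legs of lengths $1$ and $b$ at the other. The next lemma is a coarse form of the classification in [5, 6].

**Lemma 5.** *A connected graph $G$ with $2<\rho(G)<\lambda^*$ is a spider with at most four legs, or is some $B(a,\ell,b)$.*

*Proof.* Let $x=\rho(G)$. All weights are at least $w_1=1/x$, so all degrees are at most $x^2<5$. If some branch vertex has only legs, then $G$ is a spider.

Otherwise every branch vertex $v$ has a link, whose weight exceeds $t$. The three inequalities in (2) rule out, respectively, a second link at $v$, a fourth edge at $v$, and two legs of length at least $2$ at $v$. So $v$ has exactly one link and two legs, one of which has length $1$.

The link cannot return to $v$, since its reverse would be a second link at $v$. It therefore ends at another branch vertex, which has the same description. As $G$ is connected, $G=B(a,\ell,b)$. ∎

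Note that $\rho(B(1,\ell,1))=2$: a positive eigenvector has the value $1$ on the leaves and $2$ elsewhere.

**Lemma 6.** *Let $m=\max(a,b)\ge2$. Then $\rho(B(a,\ell,b))>\alpha_m$, and $\rho(B(a,\ell,b))\to\alpha_m$ as $\ell\to\infty$ with $m$ fixed.*

*Proof.* The graph properly contains $B(1,\ell,1)$, so its spectral radius $x$ exceeds $2$. The links at its two branch vertices have weights
$$x-w_1-w_a=t+\Phi_a(x)\qquad\text{and}\qquad x-w_1-w_b=t+\Phi_b(x).$$
By Lemma 4 both weights exceed $t$, and the weight at a branch vertex with the larger value of $h$ is at most $t+t^{\ell-1}$. Since $\Phi_m=\min(\Phi_a,\Phi_b)$,
$$0<\Phi_m(x)\le t^{\ell-1}.$$
By (1), $x>\alpha_m$. Hence $t<t(\alpha_m)<1$, so $\Phi_m(x)\to0$ as $\ell\to\infty$. By (1) again, $x\to\alpha_m$. ∎

**Proposition 7.** *The right limits below $\lambda^*$ are exactly $\alpha_2,\alpha_3,\dots$.*

*Proof.* These numbers are right limits by Lemma 6.

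Conversely, let $G_n$ be connected graphs with $\lambda^*>\rho(G_1)>\rho(G_2)>\cdots$ and $\rho(G_n)\to\lambda$. The graphs are distinct, so their orders tend to infinity. Each $\rho(G_n)$ is at least the average degree, which is at least $2-2/|V(G_n)|$. Thus $\lambda\ge2$, and Lemma 5 applies to every $G_n$.

Suppose that infinitely many $G_n$ are spiders. Record each by four leg lengths, allowing zero. Every sequence of nonnegative integers has a nondecreasing subsequence, so along some subsequence all four lengths are nondecreasing. These spiders are nested, although their spectral radii strictly decrease. This is a contradiction. (The argument is Dickson's lemma, used for a similar purpose in [10].)

We may therefore assume that $G_n=B(a_n,\ell_n,b_n)$. Here $m_n=\max(a_n,b_n)\ge2$, because $\rho(G_n)>2$. By Lemma 6, $\alpha_{m_n}<\rho(G_1)<\lambda^*$, so $m_n$ is bounded. Pass to a subsequence on which $m_n=m$ is constant. Then $\ell_n\to\infty$, and Lemma 6 gives $\lambda=\alpha_m$. ∎

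## 5. Every $\lambda\ge\lambda^*$ is a right limit

It suffices to show that spectral radii are dense in $(\lambda^*,\infty)$. This statement and the greedy construction below are due to Shearer [13]. What we add is the proof of convergence through the quantities $Q_i$.

**Proposition 8.** *For every $x>\lambda^*$ there are trees $T_n$ with $\rho(T_n)\to x$.*

*Proof.* Now $\sigma>0$. Put $c=t+1/x=1/t-\sigma$. Then
$$c\,(x-1/x)=(1/t-\sigma)(2t+\sigma)=2-\sigma\,(t-1/x)<2. \tag{4}$$

*Construction.* Start with $h_0=0$ and $h_1=1$. If $h_i>th_{i-1}\ge0$, then $xh_i-h_{i-1}>th_i$. So there is a largest integer $r_i\ge0$ for which
$$h_{i+1}:=(x-r_i/x)\,h_i-h_{i-1}$$
exceeds $th_i$. This defines the sequence inductively, and the maximality of $r_i$ gives
$$th_i<h_{i+1}\le ch_i\qquad(i\ge1). \tag{5}$$

*The sequence $(h_i)$ is bounded.* Put
$$Q_i=xh_ih_{i+1}-h_i^2-h_{i+1}^2=(h_{i+1}-th_i)(h_i/t-h_{i+1}).$$
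For $i\ge2$,
$$Q_i-Q_{i-1}=(xh_i-h_{i-1}-h_{i+1})(h_{i+1}-h_{i-1})=\frac{r_ih_i}{x}\,(h_{i+1}-h_{i-1}).$$
This is zero if $r_i=0$. It is negative if $r_i\ge1$, because then (4) and (5) give
$$h_{i+1}+h_{i-1}\le(x-1/x)\,h_i\le c\,(x-1/x)\,h_{i-1}<2h_{i-1}.$$
Hence $Q_i\le Q_1$ for all $i\ge1$. Whenever $h_{i+1}\ge h_i$, the factored form of $Q_i$ and (5) give
$$(1-t)\,\sigma\,h_i^2\le Q_i\le Q_1.$$
So the sequence can increase only from a value below a fixed bound, and then by a factor of at most $c$. It is therefore bounded.

*The trees.* Let $T_n$ be the path $v_1\dots v_n$ with $r_i$ new leaves attached at each $v_i$. Let $f$ equal $h_i$ at $v_i$, and $h_i/x$ at each leaf attached to $v_i$. Then $xf-Af$ equals $h_{n+1}$ at $v_n$ and vanishes elsewhere.

Taking the inner product of $xf-Af$ with the Perron vector of $T_n$ shows that $\rho(T_n)<x$. Taking its inner product with $f$ and using the Rayleigh principle then gives
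$$0<x-\rho(T_n)\le\frac{h_nh_{n+1}}{h_1^2+\dots+h_n^2}.$$
If $\sum h_i^2$ converges, the numerator tends to $0$. If it diverges, the denominator tends to infinity while the numerator stays bounded. In both cases $\rho(T_n)\to x$. ∎

Lemma 3 and Propositions 7 and 8 prove **Theorem 1**. ∎

## 6. Equiangular lines

We now deduce Theorem 2. Let $J$ be the all-ones matrix. Given unit vectors with pairwise inner products $\pm\alpha$, let $G$ be the graph that joins the pairs with inner product $-\alpha$, and let $A$ be its adjacency matrix. The Gram matrix of the vectors is
$$M=2\alpha(\lambda I-A)+\alpha J. \tag{6}$$

The reduction to bounded degree below originates in [3, 11]. The constant $C$ and the choice of signs by a top eigenvector appear in Balla [2]. For related Schur-product and Krein-type arguments on regular graphs, see [4, 8].

**Lemma 9.** *Given $s+1\ge2$ equiangular lines with angle $\arccos\alpha$, one can choose unit vectors along $s$ of them so that $G$ has maximum degree at most a constant $D=D(\alpha)$.*

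*Proof.* Choose unit vectors $u_0,\dots,u_s$ along the lines with $\langle u_0,u_i\rangle=\alpha$ for $i\ge1$. Let $M$ be the Gram matrix of $u_1,\dots,u_s$. Then $M-\alpha^2J$ is the Gram matrix of the vectors $u_i-\alpha u_0$. Its entrywise square
$$(1-\alpha^2)I+(\alpha^2+\alpha^4)J-2\alpha^2M$$
is the Gram matrix of their tensor squares, so it is positive semidefinite. Restricting to the hyperplane $\ker J$ shows that at most one eigenvalue of $M$ exceeds $C=(1-\alpha^2)/(2\alpha^2)$.

Let $\theta$ be the largest eigenvalue of $M$, with unit eigenvector $y$. Replacing $u_i$ by $-u_i$ preserves the spectrum and negates $y_i$, so we may assume that $y\ge0$. The matrix $R=M-\theta yy^{\mathsf T}$ has all its eigenvalues in $[0,C]$, so each of its rows has Euclidean norm at most $C$. Every edge $ij$ of $G$ has $R_{ij}\le-\alpha$. Hence all degrees are at most $D=C^2/\alpha^2$. ∎

*Proof of Theorem 2.* Since $\lambda>0$, we have $k\ge2$.

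The lower bound is the construction in [9]. If $k<\infty$, let $G$ consist of $\lfloor (n-1)/(k-1)\rfloor$ disjoint copies of a $k$-vertex graph with spectral radius $\lambda$. If $k=\infty$, let $G$ consist of $n$ isolated vertices. In both cases (6) is positive semidefinite of rank at most $n$. It is therefore the Gram matrix of unit vectors along $|V(G)|$ equiangular lines in $\mathbb R^n$.

For the upper bound, take $s+1$ such lines in $\mathbb R^n$ and the graph $G$ from Lemma 9. Let $\mu=\dim\ker(\lambda I-A)$. By (6), $s-\mu\le n+1$. So it suffices to prove that
$$\mu\le s/k+O_\alpha(1).$$

If $\lambda=\lambda^*$, then $\mu=0$. Otherwise the positive semidefinite integer matrix $A^2$ would have the eigenvalue $2+\sqrt5$, and hence also its negative conjugate $2-\sqrt5$.

Now let $\lambda<\lambda^*$. We use two observations, the second as in [11].

**(a)** If $\lambda$ is not an eigenvalue of $G-U$, then $\mu\le|U|$. Indeed, a vector in $\ker(\lambda I-A)$ that vanishes on $U$ must then be zero.

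**(b)** Let $H,H'$ be vertex-disjoint subgraphs with no edge of $G$ between them. If $\rho(H)>\lambda$, then $\rho(H')<\lambda$. Otherwise, take nonnegative top eigenvectors $f,f'$ of $H,H'$, extended by zero and scaled to have coordinate sum $1$. Then $J(f-f')=0$, and (6) gives $(f-f')^{\mathsf T}M(f-f')<0$, which is impossible.

If $\lambda=\alpha_m$ with $m\ge2$, fix $\lambda'\in(\alpha_m,\alpha_{m+1})$. Otherwise put $\lambda'=\lambda$. By Theorem 1, fix a finite forbidden list for $\mathcal F(\lambda')$. There are three cases.

- **$\rho(G)\le\lambda$.** Then $\mu$ is the number of components with spectral radius $\lambda$, so $\mu\le s/k$.
- **$\rho(G)>\lambda'$.** Then $G$ contains a graph $H$ from the list. Let $U$ consist of the vertices of $H$ and their neighbours. By (b) and (a), $\mu\le(D+1)|V(H)|=O_\alpha(1)$.
- **$\lambda<\rho(G)\le\lambda'$.** Then $\lambda=\alpha_m>2$. By (b), all components but one have $\rho<\lambda$. By Lemma 5, deleting at most two vertices from the remaining component leaves only paths, which have $\rho\le2<\lambda$. By (a), $\mu\le2$. ∎

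**Remark (on the convention in Theorem 1, using Section 4).** Suppose that disconnected graphs with $\rho\le\lambda$ could be forbidden, while only connected graphs were tested. For $m\ge2$, let $H$ be the disjoint union of $K_{1,3}$ and the spider with legs of lengths $1,m,m$. A connected graph containing $H$ has a spanning tree containing $H$. It therefore contains some $B(m,\ell,1)$ and has $\rho>\alpha_m$. By the proofs of Lemma 3 and Proposition 7, all but finitely many minimal graphs with $\rho>\alpha_m$ contain $H$. So $H$ and those finitely many graphs would define $\mathcal F(\alpha_m)$. The convention of Section 1 is thus needed for the statement in [9] to hold.
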